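# Mixing Time of the Majority Orienting Model across the Onset of Price Oscillation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long the majority orienting model with $N$ dealers remembers its initial state, for every mutation rate $r\in[0.65,1]$, allowed to depend on $N$. The threshold $r=3/4$ of the van der Pol approximation opens into a window of width $N^{-1/2}$. Above the window there is a cutoff, inside it the mixing time is of order $N^{3/2}$, and below it the mixing time is of order $(3/4-r)N^2$. We find the limiting total variation profile in all three regimes as $r\to3/4$, and prove the same result for a general planar population chain at a Hopf bifurcation. The limiting price histogram becomes bimodal at $r\approx3/4-1.147N^{-1/2}$.

## I. Introduction

An oscillating price is predictable only as long as its amplitude or phase survives the noise of the market. Takahashi and Itoh [1] explained such oscillations by an urn model with mutation, majority rule and price feedback. Its deterministic approximation is the van der Pol equation, which has a limit cycle when the mutation rate $r$ is below $3/4$. An approximation of this kind is valid over a bounded number of periods [2]. It does not say how long a finite market keeps its rhythm, or where its behavior really changes.

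The present paper answers these questions for the Markov chain itself. We measure memory by the total variation distance to equilibrium, which accounts for every observable of the position and the price. We follow this distance through the whole transition, with $r$ approaching $3/4$ at an arbitrary speed.

The pattern for such a result is the analysis of the reversible mean-field Ising model by Levin, Luczak and Peres [3] and by Ding, Lubetzky and Peres [4]. Its high-temperature profile is given in [5]. For population chains with a *fixed*, linearly stable equilibrium, cutoff was proved by Barbour, Brightwell and Luczak [6] and, under other hypotheses, by Jonasson [7]. For small-noise diffusions, there is cutoff at a stable equilibrium [8] and gradual convergence at a degenerate one in dimension one [9].

At a Hopf point, Dai Pra and Tovazzi [10] and Aleandri and Dai Pra [11] proved weak convergence of the amplitude. For a fixed limit cycle, phase diffusion is studied in [12,13]. The corresponding correlation times have long been known in physics by formal arguments [14,15]. To our knowledge, the total variation behavior across a Hopf bifurcation has not been obtained before. The main difficulty is that the chain lives on a lattice, is not reversible, and makes an unbounded number of revolutions while it relaxes.

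## II. Model

There are $N_+$ buyers, $N-N_+$ sellers and an integer price $S$. One step consists of three substeps [1].

i) *Mutation.* A uniformly chosen dealer changes side with probability $r$.

ii) *Majority rule.* Three distinct dealers are drawn. The price changes by the number of buyers minus the number of sellers among them, and a dissenter, if any, joins the other two.

iii) *Feedback.* With probability $\min(1,|S|/N)$, the number $N_+$ changes by $-\operatorname{sign}S$, unless this would take it out of $[0,N]$.

The two provisos in iii) complete the rule of [1], where only $|S|\le N$ and $r\ge0.65$ are considered. We also take $0.65\le r\le1$, and put

$$
\varepsilon=\tfrac34-r,\qquad \ell=|\varepsilon|\sqrt N,\qquad \gamma=\max(|\varepsilon|,N^{-1/2}),
$$

$$
x=\frac{N_+}N-\frac12,\qquad y=\frac SN,\qquad z=x+\frac{iy}{\sqrt6}.
$$

Let $Z_s$ be the value of $z$ at step $s$, let $P$ be the transition kernel, and let $\mathcal L=N(P-1)$. Step numbers are rounded down, and $C$ and $k$ denote positive constants that may change from line to line.

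The model has the following property.

**(A)** The increments $\xi=N(Z_{s+1}-Z_s)$ belong to a fixed finite subset of one coset of a rank-two lattice $\Lambda\subset\mathbb C$. The states lie in a fixed number of cosets of $\Lambda/N$, which are visited cyclically. All points of these cosets in an open set $O\ni0$ are states. Uniformly on compact subsets of $O$, the law of $\xi$ is $p_\varepsilon(z,\cdot)+O(1/N)$, where $p$ is Lipschitz in $(\varepsilon,z)$ and has a real analytic mean $b_\varepsilon(z)$. A fixed set of increments has positive $p$-probability throughout $O$, and its differences generate $\Lambda$.

Here $O=\{|x|<1/2,\ |y|<1\}$, and $p$ is obtained by performing the substeps independently. In the coordinates $(N_+,S)$ we have $\Lambda=\mathbb Z\times2\mathbb Z$, since the parity of $S$ alternates. The increments $\pm(0,1)$ and $\pm(1,3)$ have positive probability, and their differences generate $\Lambda$.

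Under $p$, the covariance matrix of the increment of $(N_+,S)$ is

$$
\begin{aligned}
\Sigma_{11}&=r-4r^2x^2+\tfrac34(1-4x^2)-\tfrac94x^2(1-4x^2)^2+|y|-y^2,\\
\Sigma_{12}&=\tfrac34(1-4x^2)(1-12x^2),\qquad \Sigma_{22}=3(1-4x^2).
\end{aligned}\tag{1}
$$

The mean feedback is linear in $S$ inside $O$. Hence the exact mean of $\xi$ is $b_\varepsilon+b^1_\varepsilon/N+O(N^{-2})$, with $b^1$ a polynomial.

We show below that there is a unique stationary law $\pi$. Let $\pi_{z,s}$ be $\pi$ conditioned on the coset that the chain started at $z$ occupies at step $s$. With $\mathcal X=\{|S|\le N\}$ and $\|\cdot\|$ the total variation distance, we study

$$
d_N(s)=\max_{z\in\mathcal X}\|P^s(z,\cdot)-\pi_{z,s}\|.
$$

This quantity is nonincreasing in $s$.

## III. Van der Pol equation

The equation $\dot z=b_\varepsilon(z)$, in the time $s/N$, is that of [1]:

$$
\dot x=2\varepsilon x-6x^3-y,\qquad \dot y=6x.\tag{2}
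$$

The chain follows it in probability over bounded time intervals, uniformly over orbits in a compact subset of $O$ [2].

### A. Return from the boundary

**Lemma 1.** There is a compact neighborhood $K\subset O$ of the origin that is forward invariant for (2) for all $r\in[0.65,1]$. For large $N$ the stationary law is unique, $\pi(K)\to1$, and the mean hitting time of $K$ from $\mathcal X$ is $O(N)$, uniformly in $r$.

*Proof.* Let $g(y)=\max(-1,\min(1,y))$. Choose a smooth odd function $h$ with $h(y)=y$ on $[-1,1]$, $0\le h'\le1$ and $|h|\le2$. Put

$$
V=3x^2+\int_0^yg+\tfrac15xh(y)\ge0,\qquad u=6x^2,\qquad q=2\varepsilon-u.
$$

The mean increments of $N_+$ and $S$ are $xq-g+\beta$ and $6x$, up to $O(1/N)$. The term $\beta$ comes from suppressed feedback. It vanishes unless $N_+$ is within 2 of $0$ or $N$, and its sign is opposite to that of $x$. Thus $\beta(6x+h/5)\le0$. Since $\nabla V$ is Lipschitz,

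$$
\mathcal LV\le uq+\tfrac15(hxq-hg+uh')+O(1/N).
$$

We have $hxq\le h^2/8+2x^2q^2\le hg/4+uq^2/3$ and $hg\ge g^2$. Also $-2\le q\le1/5-u$ and $u\le3/2$. Therefore

$$
\mathcal LV\le u\Big(q+\frac{q^2}{15}+\frac15\Big)-0.15g^2+O(1/N)\le u(0.41-0.92u)-0.15g^2+O(1/N).
$$

For large $N$ this is at most $-k$ outside the box $\{u\le0.45,\ y^2\le0.31\}$. In the box $V<0.42$, while outside $O$ we have $V>0.48$. Take $K=\{V\le0.45\}$. The same computation for (2) shows that $K$ is invariant.

The negative drift gives the hitting time bound, and Foster's criterion gives a stationary law [16]. All states of $K$ communicate through the increments $\pm(0,1),\pm(1,3)$, so this law is unique. Finally,

$$
\mathcal L(V-0.42)_+^2\le-k(V-0.42)_++C/N.
$$

Hence the mean of $(V-0.42)_+$ under $\pi$ is $O(1/N)$. ∎

For $\varepsilon\le0$, the function $3x^2+y^2/2$ and LaSalle's principle show that the origin attracts $K$. For $\varepsilon>0$, Liénard's theorem gives exactly one cycle [17]. By the Poincaré–Bendixson theorem, it lies in $K$ and attracts $K\setminus\{0\}$.

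The cycle is hyperbolic, by the following classical argument. Let $q=2\varepsilon-18x^2$ now denote the divergence of (2), and put $E=\dot x^2+6x^2-2\varepsilon/3$. Then

$$
\dot E=2q\dot x^2=2qE+2q^2/3.
$$

The last form shows that $E$ cannot vanish on the cycle. If $E<0$, then $q>0$ and $E$ increases, which is impossible. So $E>0$, and $\oint q\,dt=-\oint q^2/(3E)\,dt<0$.

### B. Normal form

The Hopf normal form theorem [18, Sec. 3.5] and Lemma 1 give two further properties.

**(B)** There is an analytic coordinate $w=\Psi_\varepsilon(z)$ near $0$, depending smoothly on small $\varepsilon$, with $\Psi_\varepsilon(0)=0$ and

$$
\dot w=(\varepsilon+i\omega_\varepsilon)w-c_\varepsilon|w|^2w+O(|w|^4).\tag{3}
$$

Here $\omega_0>0$, and $c=c_0=c_1+ic_2$ has $c_1>0$. The scale of $w$ is fixed by $\mathrm E|d\Psi_0(0)\xi|^2=2$ under $p_0(0,\cdot)$.

**(C)** The stationary law is unique. The set $\mathcal X$ contains all states in a fixed neighborhood of $0$, and $\pi(\mathcal X)\to1$. If $\varepsilon\to0$, each fixed neighborhood of $0$ is hit in $O(N)$ steps in probability, uniformly over starting states in $\mathcal X$.

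In the model, (2) at $\varepsilon=0$ reads $\dot z=i\sqrt6z-\frac34(z+\bar z)^3$. We can take $d\Psi_0(0)$ to be the identity, because (1) gives $\mathrm E|\xi|^2=\frac32+\frac36=2$. The coefficient of $|z|^2z$ then gives

$$
\omega_0=\sqrt6,\qquad c=9/4.
$$

We keep $c$ complex below, so that the proofs apply to every chain with (A)–(C).

### C. Phase

We need the asymptotic phase of the cycle [19], with bounds that survive as the cycle shrinks.

**Lemma 2.** For small $\varepsilon>0$ there are coordinates $(U,\Theta)\in(-u_0,u_0)\times\mathbb R/2\pi\mathbb Z$ around the cycle in which

$$
\dot U=-\kappa U,\qquad \dot\Theta=\Omega,\qquad \kappa\asymp\varepsilon,\qquad\Omega\asymp1.
$$

Here $u_0$ does not depend on $\varepsilon$. The map $z/\sqrt\varepsilon\mapsto(U,\Theta)$ and its inverse have uniformly bounded derivatives up to order three. If $z(t)$ is the cycle and $T=2\pi/\Omega$, then

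$$
D_\varepsilon:=\frac1T\int_0^T\operatorname{Var}_{p_\varepsilon(z(t),\cdot)}\big(d\Theta(z(t))\,\xi\big)\,dt\sim\frac{|c|^2}{c_1\varepsilon}\qquad(\varepsilon\downarrow0).\tag{4}
$$

In the model, these coordinates exist for all $0<\varepsilon\le0.1$, and $D_\varepsilon\asymp1/\varepsilon$.

*Proof.* Write $w=\sqrt\varepsilon\,ve^{i\varphi}$ and $\omega=\omega_\varepsilon$. By (3), the return map and the return time to $\varphi=0$ are

$$
f(v)=v+\frac{2\pi\varepsilon}\omega v(1-c_1v^2)+O(\varepsilon^{3/2}),\qquad
T(v)=\frac{2\pi}\omega+\frac{2\pi\varepsilon}{\omega^2}c_2v^2+O(\varepsilon^{3/2}).
$$

Both are holomorphic, with these estimates, in a fixed complex disc about $c_1^{-1/2}$. Hence $f$ has a fixed point $v_*\to c_1^{-1/2}$, and $|f'|\le1-k\varepsilon$ on a smaller fixed disc about $v_*$.

Put $T=T(v_*)$, $\Omega=2\pi/T$ and $e^{-\kappa T}=f'(v_*)$. Define

$$
\Theta(v)=-\Omega\sum_{j\ge0}\big[T(f^jv)-T\big],\qquad
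U(v)=e^{-\kappa\Theta(v)/\Omega}\lim_{j\to\infty}\frac{f^jv-v_*}{f'(v_*)^j}.
$$

The derivatives $T'$ and $f''$ are $O(\varepsilon)$, and $\varepsilon\sum_j(1-k\varepsilon)^j=O(1)$. So both functions are holomorphic and uniformly bounded, and Cauchy's estimates bound their derivatives. They satisfy $U'(v_*)=1$ and

$$
\Theta(fv)=\Theta(v)+\Omega T(v)-2\pi,\qquad U(fv)=e^{-\kappa T(v)}U(v).
$$

They therefore extend consistently along the flow. Over one revolution the rescaled flow converges smoothly to a rotation, which gives the uniform bounds.

On the cycle, $\partial_\varphi\Theta\to1$ and $\partial_v\Theta\to-c_2c_1^{-1/2}$. The second limit follows from $\Theta'(v_*)=-\Omega T'(v_*)/(1-f'(v_*))$. The gradient of $\Theta$ in the variable $w/\sqrt\varepsilon$ thus has squared length tending to $c_1+c_2^2/c_1$, and it rotates uniformly. By the normalization in (B), the variance of the noise averaged over directions tends to 1. This proves (4).

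For $\varepsilon$ in a compact subset of $(0,0.1]$, the same formulas apply on a transversal to the hyperbolic cycle of (2). The constant $D_\varepsilon$ is continuous, and it is positive by (A). ∎

## IV. Mixing time

Let $Q_t$ be the transition kernel of

$$
dY=(a-c|Y|^2)Y\,dt+dB,\tag{5}
$$

where $B$ is a planar Brownian motion with variance $t$ in each coordinate. Its stationary law $\nu_a$ has density proportional to $\exp(a|w|^2-c_1|w|^4/2)$. Define

$$
F_a(t)=\sup_{w\in\mathbb C}\|Q_t(w,\cdot)-\nu_a\|,\qquad
G(t)=\frac1{2\pi}\int_0^{2\pi}\Big|\sum_{j\ge1}e^{-j^2t/2}\cos j\theta\Big|\,d\theta.
$$

The function $G$ is the distance of Brownian motion on the circle from the uniform law. Both functions are continuous and decrease from 1 to 0 on $(0,\infty)$. For $F_a$ this is checked in Sec. VI B.

**Theorem 1.** Consider the majority orienting model with $r=r_N\in[0.65,1]$, and let $\varepsilon=3/4-r_N$.

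(a) Suppose $\varepsilon\sqrt N\to-\infty$, and put $s_t=(N/|\varepsilon|)(\log\ell+t)$. There is a cutoff at $s_0$ with window $N/|\varepsilon|$:

$$
\lim_{t\to-\infty}\liminf_N d_N(s_t)=1,\qquad\lim_{t\to\infty}\limsup_N d_N(s_t)=0.
$$

If also $\varepsilon\to0$, then $d_N(s_t)\to\operatorname{erf}(e^{-t}/3)$ for every real $t$.

(b) Suppose $\varepsilon\sqrt N\to a\in\mathbb R$. Then $d_N(tN^{3/2})\to F_a(t)$ for every $t>0$, with $c=9/4$.

(c) Suppose $\varepsilon\sqrt N\to+\infty$. Then $d_N(tN^2/D_\varepsilon)\to G(t)$ for every $t>0$. If also $\varepsilon\to0$, then $N^2/D_\varepsilon\sim\frac49\varepsilon N^2$.

Passing to subsequences, we see that cutoff occurs if and only if $(r_N-3/4)\sqrt N\to+\infty$. Moreover, uniformly in $r$,

$$
\min\{s:d_N(s)\le\tfrac14\}\asymp
\begin{cases}
N\gamma^{-1}\log(2+\ell),& r\ge3/4,\\[2pt]
N^2\gamma,& r\le3/4.
\end{cases}
$$

**Theorem 2.** Consider any family of chains with (A)–(C), and let $\varepsilon=\varepsilon_N\to0$. Then (a)–(c) hold with the coefficient $c$ of (3). The profile in (a) is $\operatorname{erf}\big(e^{-t}/(2\sqrt{c_1})\big)$, and the time scale in (c) is $c_1\varepsilon N^2/|c|^2$.

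When $\varepsilon$ stays negative and away from zero, the cutoff in (a) is a discrete-time counterpart of [6]. We include that case to cover the whole range of $r$.

## V. Coupling

Weak convergence gives only lower bounds on total variation. For upper bounds we make two nearby copies meet exactly. We use a lattice version of reflection coupling [20], with a concave function of the distance as in [21]. Short-range lattice couplings are also used in [6,7]. The estimate below needs no contraction and remains valid in coordinates whose curvature diverges. It therefore applies over arbitrarily many revolutions.

**Lemma 3.** Let $0<\rho\le1$ with $N\rho\to\infty$. Let $\Phi$ be a diffeomorphism from an open set $\mathcal D'$, contained in a fixed compact part of $O$, onto a disc or a band of a flat cylinder. Suppose that

$$
|d\Phi|\le M,\qquad|d\Phi^{-1}|\le M,\qquad|d^2\Phi|\le M/\rho.
$$

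Let $\mathcal D\subset\mathcal D'$ be at distance at least $\rho/M$ from the complement of $\mathcal D'$. Suppose that, in the coordinate $\Phi$, the flow increases distances between points of $\mathcal D$ at relative rate at most $\Gamma\ge0$.

Then there are $k,C$, depending only on $M$ and the data in (A), with the following property for large $N$. If $1\le H\le k\min(N\rho,\sqrt{N/\Gamma})$ and $z,z'\in\mathcal D$ are states in the same coset, then

$$
\|P^n(z,\cdot)-P^n(z',\cdot)\|\le\Big(\frac{|\Delta|}H\Big)^{1/2}\Big(1+\frac{CH^2}n\Big)+e_n(z)+e_n(z').\tag{6}
$$

Here $\Delta=N(\Phi(z)-\Phi(z'))$, and $e_n$ is the probability of leaving $\mathcal D$ by step $n$.

*Proof.* We couple blocks of $m$ steps, where the fixed integer $m$ is chosen below. Assume $0<|\Delta|<H$, and put $\theta=|\Delta|/(N\rho)\le k$.

By (A), the laws of the two block increments $\zeta,\zeta'$ differ by $O(|\Delta|/N)$. First couple them maximally, and let $\delta$ be the change of $\Delta$. Then $\delta=O(\theta)$ if $\zeta=\zeta'$, and $\delta=O(1)$ otherwise. Taylor's formula and the hypothesis on the flow give

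$$
\mathrm E|\delta|^2\le C\theta,\qquad \operatorname{Re}(\bar\Delta\,\mathrm E\delta)\le m\Gamma|\Delta|^2/N+C\theta.
$$

Let $\psi(\Delta)=|\Delta|^{1/2}$. This is a concave function of $|\Delta|^2$, so

$$
\mathrm E\psi(\Delta+\delta)-\psi(\Delta)\le C|\Delta|^{-3/2}\big(\Gamma|\Delta|^2/N+\theta\big).\tag{7}
$$

Now fix a finite set $\mathcal E\subset\Lambda$. By (A), if $m$ is large enough, each $e\in\mathcal E$ can be written as $\zeta_1-\zeta_2$, where both block increments have probability at least some $p_*>0$ for both copies. Move mass $p_*$ from each of $(\zeta_1,\zeta_1),(\zeta_2,\zeta_2)$ to $(\zeta_1,\zeta_2),(\zeta_2,\zeta_1)$. This preserves the marginals.

Let $\delta_{ij}$ be the change of $\Delta$ for the pair $(\zeta_i,\zeta_j)$. The modification adds $p_*\Xi$ to the drift of $\psi$, where

$$
\Xi=\psi(\Delta+\delta_{12})+\psi(\Delta+\delta_{21})-\psi(\Delta+\delta_{11})-\psi(\Delta+\delta_{22}).
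$$

With $J=d\Phi(z)$, we have

$$
\delta_{11},\delta_{22}=O(\theta),\qquad \delta_{12}=Je+O(\theta),\qquad \delta_{21}=-Je+O(\theta).
$$

Moreover, $\delta_{12}+\delta_{21}=\delta_{11}+\delta_{22}$ exactly.

Choose a finite set $\mathcal E_0\subset\Lambda\setminus\{0\}$ such that, for every admissible $J$, every direction is within an angle $\pi/6$ of some $Je$ with $e\in\mathcal E_0$. For large $|\Delta|$, take such an $e$ for the direction of $\Delta$, and call the angle $\alpha$. The linear terms in $\Xi$ cancel, and

$$
\Xi=\tfrac12|\Delta|^{-3/2}\Big[|Je|^2\big(\sin^2\alpha-\tfrac12\cos^2\alpha\big)+O(\theta)+O(1/|\Delta|)\Big].
$$

The trigonometric factor is at most $-1/8$. Once $\theta$ is small, the constant in the last error depends only on $\mathcal E_0$ and $M$. So there is an $L$, independent of $m$, such that $\Xi\le-k'|\Delta|^{-3/2}$ for $|\Delta|\ge L$ and small $\theta$, with $k'>0$.

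For $|\Delta|<L$, take $e=N(z-z')$. Then $\Delta+\delta_{21}=0$ and $\Xi=(\sqrt2-2)|\Delta|^{1/2}+o(1)$. Only finitely many $e$ occur. We add them to $\mathcal E_0$ to form $\mathcal E$, then fix $m$, and finally take $k$ small.

The gain $p_*\Xi$ now dominates (7). Thus the drift of $\psi$ per block is at most $-k''H^{-3/2}$, with $k''>0$, until the copies meet, $|\Delta|$ reaches $H$, or a copy leaves $\mathcal D$. By optional stopping, the second alternative has probability at most $(|\Delta|/H)^{1/2}$, and the mean stopping time is at most $C|\Delta|^{1/2}H^{3/2}$. Markov's inequality gives (6). ∎

**Lemma 4.** Let $\mu_N,\mu_N'$ be laws on the same coset. Suppose that their images under maps $\chi_N$, into a fixed plane or cylinder, converge weakly to $\mu,\mu'$. Suppose also that

$$
\|P^{n_N}(z_N,\cdot)-P^{n_N}(z_N',\cdot)\|\to0
$$

whenever $z_N,z_N'$ lie in that coset and $\chi_N(z_N),\chi_N(z_N')$ tend to the same point of the support of $\mu$. Then

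$$
\limsup\|\mu_NP^{n_N}-\mu_N'P^{n_N}\|\le\|\mu-\mu'\|\le\liminf\|\mu_N-\mu_N'\|.
$$

*Proof.* The second inequality is lower semicontinuity. For the first, take a maximal coupling $(X,X')$ of $\mu$ and $\mu'$. By Skorokhod representation and gluing, there are states with laws $\mu_N,\mu_N'$ whose images converge to $X,X'$. Apply the hypothesis on the event $X=X'$, and use dominated convergence. ∎

## VI. Proof of the theorems

We may pass to subsequences, so we assume that $\varepsilon$ converges. The case $\varepsilon\to0$ uses only (A)–(C). A nonzero limit is considered only for the model. We use the martingale central limit theorem [2, Ch. 7]: martingales with uniformly vanishing jumps, whose predictable covariances converge in probability to a continuous deterministic limit, converge to the Gaussian process with that covariance.

### A. Descent to the critical scale

Let $\varepsilon\to0$. Put $W_s=\Psi_\varepsilon(Z_s)$, $Y_s=e^{-i\omega_\varepsilon s/N}W_s$ and $R_s=|W_s|^2$. In a small fixed ball, (A), (B) and Taylor's formula give

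$$
Y_{s+1}-Y_s=\frac1N\Big[\varepsilon Y_s-c_\varepsilon|Y_s|^2Y_s+O(|Y_s|^4+N^{-1})\Big]+\frac{\eta_{s+1}}N.\tag{8}
$$

The $\eta_s$ are bounded martingale differences. Up to errors $O(|\varepsilon|+|Y_s|+N^{-1})$, their conditional moments are

$$
\mathrm E_s|\eta_{s+1}|^2=2,\qquad \mathrm E_s\eta_{s+1}^2=\sigma e^{-2i\omega_\varepsilon s/N},\tag{9}
$$

for a constant $\sigma$. In particular,

$$
\mathcal LR=2\varepsilon R-2(\operatorname{Re}c_\varepsilon)R^2+O(R^{5/2})+\frac{2+O(|\varepsilon|+\sqrt R+N^{-1})}N.\tag{10}
$$

**Lemma 5.** Fix $\delta>0$ and put $n=\delta N/\gamma$.

(i) The variable $R_n/\gamma$ is tight, uniformly over starting states in $\mathcal X$.

(ii) Consider two starting states in the same coset. If their values of $\sqrt{N\gamma}\,W$ are bounded and differ by $o(1)$, then the distance between their laws at step $n$ tends to zero.

*Proof.* (i) Fix a ball in which $\mathcal LR\le2\varepsilon R-c_1R^2+C/N$. By (C), the chain enters the ball of half the radius in $O(N)=o(n)$ steps in probability. Between the two circles, $R$ has drift at most $-k/N$ per step and increments $O(1/N)$. By Azuma's inequality, the chain then stays in the larger ball for $N^2$ steps with probability $1-O(N^4e^{-kN})$.

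Count steps from this entrance, and let $m_s$ be the mean of $R_s$ on the event of no exit. Jensen's inequality gives

$$
m_{s+1}\le m_s+N^{-1}(2\gamma m_s-c_1m_s^2+C\gamma^2).
$$

While $m_s$ exceeds a large multiple of $\gamma$, its reciprocal increases by at least $c_1/(2N)$ per step. Once below that level, it never exceeds twice the level. Hence $m_s\le C(N/s+\gamma)$, which proves (i).

(ii) Here $R_0=O(\gamma)$. Since $\mathcal LR\le2\gamma R+C\gamma^2$, the probability of leaving $\mathcal D=\{R\le M\gamma\}$ by step $n$ is $O(1/M)$. By (3), the expansion rate in $\mathcal D$ is $O(M\gamma)$. Apply Lemma 3 with $\Phi=\Psi_\varepsilon$, $\rho=1$ and $H=k_M\sqrt{N/\gamma}$, where $k_M>0$ is small. We have $|\Delta|=o(H)$ and $H^2=O(n)$. Let $N\to\infty$, and then $M\to\infty$. ∎

### B. The critical window

Let $\varepsilon\sqrt N\to a$, and suppose $N^{1/4}Y_0\to w$. Partial sums of the oscillating factor in (9) are $O(N)=o(N^{3/2})$. Therefore $N^{-3/4}\sum_{s\le tN^{3/2}}\eta_s$ converges to a standard planar Brownian motion, as long as $N^{1/4}Y$ remains bounded. The rescaled remainder in (8) is $O(N^{-1/4})$. Gronwall's inequality and localization show that $N^{1/4}Y_{tN^{3/2}}$ converges to the solution of (5) started at $w$.

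The differential inequality used in Lemma 5 gives $\int|v|^2Q_t(w,dv)\le C(1+1/t)$, uniformly in $w$. By ellipticity, $Q_t$ has a positive, jointly continuous density. Splitting the time interval in half now has two consequences. First, $Q_t(w,\cdot)$ is continuous in $t>0$ in total variation, uniformly in $w$, so $F_a$ is continuous. Second, Doeblin's condition holds, so $F_a(t)\to0$ as $t\to\infty$. Clearly $F_a(0+)=1$.

Now take any starting states in $\mathcal X$. By Lemma 5(i), every limit law at step $tN^{3/2}$ has the form $\mu Q_{t-\delta}$. It is therefore within $F_a(t-\delta)$ of $\nu_a$.

Since $\pi(\mathcal X)\to1$, the same applies to the chain in equilibrium, on each coset and for arbitrarily large $t$. As $\nu_a$ is rotation invariant, the rescaled equilibrium law converges to $\nu_a$ in any rotating frame. Lemmas 4 and 5(ii) give

$$
\limsup d_N\big((t+\delta)N^{3/2}\big)\le F_a(t-\delta).
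$$

Starting with $N^{1/4}Y_0\to w$, Lemma 4 also gives $\liminf d_N(tN^{3/2})\ge\|Q_t(w,\cdot)-\nu_a\|$. Take the supremum over $w$ and let $\delta\to0$. This proves (b).

### C. The damped side

Let $\varepsilon\to0$ and $\varepsilon\sqrt N\to-\infty$. Put $h=\gamma/N$ and $A_s=Y_s/\sqrt\gamma$. Equation (8) becomes

$$
A_{s+1}=(1-h)A_s+he_s+\frac{\sqrt h}\ell\,\eta_{s+1},\qquad
e_s=-c_\varepsilon|A_s|^2A_s+O\big(\sqrt\gamma\,(|A_s|^4+\ell^{-2})\big).\tag{11}
$$

Suppose $A_0\to\alpha$. On bounded intervals of $u=hs$, the process converges to the solution of $A'=-A-c|A|^2A$. Along this solution, $e^{-2u}(|A|^{-2}+c_1)$ is constant if $\alpha\ne0$. The argument of $A$ converges because $|A|^2$ is integrable. Hence

$$
e^uA(u)\to\alpha_*,\qquad |\alpha_*|^2=\frac{|\alpha|^2}{1+c_1|\alpha|^2}.\tag{12}
$$

By (10), $\mathcal LR\le-2\gamma R+C/N$. Thus $|A_s|^2-Chs/\ell^2$ is a supermartingale up to exit from the ball, and $\max_{s\le s_t}|A_s|$ is tight. We may therefore stop when $|A_s|$ exceeds a large constant. The same drift bound shows that the mean of $|A_s|^2$, on the event of not having stopped, is at most $C(e^{-2hs}+\ell^{-2})$.

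Solving (11) from $j_0=u/h$ to $s=s_t$ gives

$$
\ell A_s=\ell(1-h)^{s-j_0}A_{j_0}+\ell h\sum_{j=j_0}^{s-1}(1-h)^{s-1-j}e_j+\sqrt h\sum_{j=j_0}^{s-1}(1-h)^{s-1-j}\eta_{j+1}.
$$

The first term tends to $e^{-t}e^uA(u)$. The second has mean modulus at most $C_t(e^{-u}+\ell^{-1})$.

For the third term we use (9). The sum of the conditional second absolute moments tends to 1. The oscillating part of the covariance is $O(hN)=O(\gamma)$, by summing a geometric series. So this term converges to a centered Gaussian with covariance $I/2$. Letting $u\to\infty$, we obtain

$$
\sqrt{N\gamma}\,Y_{s_t}\Rightarrow\mathcal N(e^{-t}\alpha_*,I/2).
$$

The distance between $\mathcal N(m,I/2)$ and $\mathcal N(0,I/2)$ is $\operatorname{erf}(|m|/2)$.

For arbitrary starting states, apply Lemma 5(i) at step $\delta/h$. By (12), every limit law at step $s_t$ is a mixture of such Gaussians, with means of modulus at most $e^{\delta-t}/\sqrt{c_1}$. Taking $t$ large identifies the equilibrium limit as $\mathcal N(0,I/2)$. Lemmas 4 and 5(ii) now give

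$$
\limsup d_N(s_{t+\delta})\le\operatorname{erf}\big(e^{\delta-t}/(2\sqrt{c_1})\big).
$$

The matching lower bound follows from Lemma 4 by letting $|\alpha|\to\infty$ in (12). This proves (a) when $\varepsilon\to0$.

It remains to treat the model when $\varepsilon$ has a negative limit. Let $W$ now be the linear coordinate in which $\dot w=(\varepsilon+i\sqrt{6-\varepsilon^2})w+O(|w|^2)$, and define $Y,R$ as before. In a small fixed ball the flow does not expand distances, and $\mathcal LR\le-\frac32|\varepsilon|R+C/N$. By Lemma 1 and the global stability of the origin, the chain enters any smaller ball in $O(N)$ steps in probability. It then stays in the fixed ball for $N^2$ steps, as in Lemma 5.

For a start in the smaller ball, variation of constants gives

$$
\mathrm E|Y_s-(1-h)^sY_0|\le C(R_0e^{-hs}+N^{-1/2}),\qquad s\le N^2.\tag{13}
$$

Thus $\sqrt N\,W$ is tight at step $s_0$, uniformly over $\mathcal X$, and hence also in equilibrium. Apply Lemma 3 from step $s_0$, with $\rho=1$, $\Gamma=0$, $n=t/h$ and $H=\sqrt n$. This proves the upper bound as $t\to\infty$.

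For a small fixed $Y_0\ne0$, (13) gives $\sqrt N|W_{s_t}|\ge k|Y_0|e^{-t}$ with probability at least $1-C|Y_0|-Ce^t/|Y_0|$. Let $t\to-\infty$ and then $Y_0\to0$ to obtain the lower bound.

### D. The oscillating side

Let $\varepsilon\sqrt N\to+\infty$, and use the coordinates of Lemma 2.

*Reaching the cycle.* We claim that, for each $\delta>0$, the set $\{|U|\le\delta\}$ is reached in $o(\varepsilon N^2)$ steps in probability, uniformly over $\mathcal X$.

Suppose first that $\varepsilon\to0$. By Lemma 5(i), $R/\varepsilon$ is tight at step $N/\varepsilon=o(\varepsilon N^2)$. While $R\le\delta'\varepsilon$, with $\delta'$ small, (10) gives $\mathcal LR\ge1/N$. The mean time to exceed this level is therefore at most $2\delta'\varepsilon N^2$.

Once $R/\varepsilon$ lies in a compact subset of $(0,\infty)$, we use (11) with $1+h$ in place of $1-h$. It shows that $Y/\sqrt\varepsilon$ follows $A'=A-c|A|^2A$. Its modulus thus comes arbitrarily close to $c_1^{-1/2}$ in $O(N/\varepsilon)$ further steps. Letting $\delta'\to0$ proves the claim.

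If $\varepsilon$ has a positive limit, Lemma 1 replaces Lemma 5. Near the origin, the linear coordinate gives $\mathcal LR\ge k/N$, so a ball $\{R\le\delta'\}$ is left in mean time at most $C\delta'N^2$. From the rest of $K$, the chain follows (2) to the cycle in $O(N)$ steps. The claim follows again.

By a diagonal argument, we may now assume $U_0\to0$.

*Staying near the cycle.* The increments of $U$ are $O(1/(N\sqrt\varepsilon))$, and $\mathcal LU=-\kappa U+O(1/(N\varepsilon))$. Hence

$$
\mathcal LU^4\le-k\varepsilon U^4+\frac{CU^2}{N\varepsilon}+\frac C{N^3\varepsilon^2}\le\frac{C\varepsilon}{\ell^4}.
$$

Optional stopping gives, for $\delta<u_0/2$,

$$
\mathrm P\Big(\max_{s\le t\varepsilon N^2}|U_s|\ge\delta\Big)\le\delta^{-4}\big(U_0^4+Ct\ell^{-2}\big)\to0.\tag{14}
$$

*Diffusion of the phase.* By Taylor's formula and (14), the increment of the lifted phase has conditional mean and variance

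$$
\frac\Omega N+\frac{\alpha_\varepsilon(\Theta)+o(1)}{\varepsilon N^2},\qquad\frac{\sigma_\varepsilon(\Theta)+o(1)}{\varepsilon N^2}.
$$

The functions $\alpha_\varepsilon,\sigma_\varepsilon$ are uniformly bounded and uniformly Lipschitz on the circle. The $O(1/N)$ correction to the mean of $\xi$ contributes $O(\sqrt\varepsilon)$ to $\alpha_\varepsilon$. It is negligible if $\varepsilon\to0$, and it is given by $b^1$ otherwise. By (4), the circle average of $\sigma_\varepsilon$ is $\varepsilon D_\varepsilon$.

During a block of $NT$ steps, the phase deviates from uniform rotation by $O((\varepsilon N)^{-1/2})=o(1)$ in $L^2$. The block averages of $\alpha_\varepsilon(\Theta)$ and $\sigma_\varepsilon(\Theta)$ therefore equal their circle averages up to $o(1)$ in $L^1$. Let $\bar\alpha_\varepsilon$ be the circle average of $\alpha_\varepsilon$, and put $\Omega_N=\Omega+\bar\alpha_\varepsilon/(\varepsilon N)$. The martingale central limit theorem gives, at $s=tN^2/D_\varepsilon$,

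$$
\big(U_s,\ \Theta_s-\Theta_0-\Omega_Ns/N\big)\Rightarrow(0,B_t),\tag{15}
$$

where $B$ is a standard real Brownian motion.

*Total variation.* From arbitrary starting states, every limit law of $(U_s,\Theta_s-\Omega_Ns/N)$ is thus a mixture of wrapped normal laws of variance $t$ on $\{U=0\}$. It is within $G(t)$ of the uniform law. Taking $t$ large shows that the equilibrium limit is uniform.

Apply Lemma 3 with

$$
\Phi=\sqrt\varepsilon\,(U,\Theta),\qquad\rho=\sqrt\varepsilon,\qquad\mathcal D=\{|U|\le u_0/2\},\qquad H=kN\sqrt\varepsilon.
$$

The flow contracts $U$ and translates $\Theta$, so $\Gamma=0$. For $n=\delta N^2/D_\varepsilon$ we have $H^2=O(n)$, and the exit probabilities vanish by (14). Two states whose coordinates tend to the same point of $\{U=0\}$ have $|\Delta|=o(H)$. This verifies the hypothesis of Lemma 4, and so

$$
\limsup d_N\big((t+\delta)N^2/D_\varepsilon\big)\le G(t).
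$$

A start with $U_0\to0$ gives $\liminf d_N(tN^2/D_\varepsilon)\ge G(t)$, by (15) and Lemma 4. Continuity of $G$ proves (c), and completes the proof of both theorems. ∎

## VII. Histogram of the price

The proof also identifies the equilibrium law of the price. Define

$$
I(q)=\int_0^\infty\tau^{-1/2}e^{-(\tau-q)^2/2}\,d\tau.
$$

**Corollary.** Consider the model in equilibrium, with $\varepsilon\to0$.

(a) If $\varepsilon\sqrt N\to-\infty$, then $S/\sqrt{3N/|\varepsilon|}$ converges to the standard normal law.

(b) If $\varepsilon\sqrt N\to a$, then $S/N^{3/4}$ converges to the law with density proportional to $I(2a/3-v^2/4)$, $v\in\mathbb R$. This density is bimodal if and only if $a>3q_*/2\approx1.147$, where $q_*$ is the unique zero of $I'$.

(c) If $\varepsilon\sqrt N\to+\infty$, then $S/(N\sqrt{8\varepsilon/3})$ converges to the arcsine law on $[-1,1]$.

*Proof.* We have $S=\sqrt6N\operatorname{Im}Z$ and $Z=W+o(|W|)$. Parts (a) and (c) follow from the Gaussian and uniform equilibrium limits in Sec. VI. In (c), the cycle has radius asymptotic to $\frac23\sqrt\varepsilon$.

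In (b), the density of $\nu_a$ is proportional to $\exp[-\frac12(\frac32|w|^2-\frac23a)^2]$. Put $v=\sqrt6\operatorname{Im}w$ and integrate over $\tau=\frac32(\operatorname{Re}w)^2$ to obtain the stated density.

Integration by parts gives $I''+qI'+I/2=0$. Every critical point of $I$ is therefore a strict maximum. Since $I$ vanishes at $\pm\infty$, there is exactly one, say $q_*$. It follows that $I(2a/3-v^2/4)$ has two maxima, at $v=\pm2\sqrt{2a/3-q_*}$, when $2a/3>q_*$, and one maximum otherwise.

The power series of $I$ is determined by its differential equation and by $I'(0)/I(0)=\sqrt2\,\Gamma(3/4)/\Gamma(1/4)$. It gives $q_*\approx0.765$. ∎

The histogram was described in [1] as bimodal for $r<3/4$. The corollary shows that, on the scale $N^{3/4}$, it remains unimodal through part of the range in which the deterministic equation already has a cycle. For $N=1000$, the asymptotic formula places the change at $r\approx0.714$. This lies between the values $0.70$ and $0.75$ used in [1].

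## VIII. Concluding remarks

Near the threshold, one oscillation of the price takes about $2\pi N/\sqrt6$ steps. The market thus remembers its initial state for a number of periods of order $|\varepsilon|^{-1}\log\ell$ on the damped side, $\sqrt N$ in the window, and $\varepsilon N$ on the oscillating side. On the damped side the memory is lost abruptly, when the decaying amplitude reaches the noise level. On the oscillating side it is lost gradually, as the phase diffuses.

By Theorem 2, the three laws depend on the microscopic rules only through the single complex number $c$. We have not treated $r<0.65$, where for small $r$ the cycle reaches the boundary of the state space, nor chains with more than two macroscopic variables.
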